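\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\mathrm b\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\sH}{\mathscr H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Fefferman's measure on pseudoconvex domains]
{Fefferman's measure and the invariant Szeg\H o kernel on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fefferman's hypersurface measure vanishes wherever the Levi form degenerates. We show that on every bounded pseudoconvex domain with $C^{1,1}$ boundary it nevertheless has the same null sets as Demailly's pluriharmonic measure, admits a Szeg\H o kernel, and obeys Fefferman's transformation law under all biholomorphic maps. The first two statements fail for $C^{1,\alpha}$ boundaries, $\alpha<1$.
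\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Om\subset\C^n$, $n\ge2$, is a bounded pseudoconvex domain with $C^{1,1}$ boundary. Let $s$ be surface area on $\bOm$ and let $\kappa\ge0$ be the determinant of the Levi form, which exists almost everywhere. Fefferman's measure [Fef] is
\[
\sigma=\sigma_{\bOm}=\kappa^{1/(n+1)}\,s .
\]
For maps $G$ biholomorphic near the boundary it satisfies
\begin{equation}\label{E:law}
G^*\sigma_{G(\bOm)}=|\det G'|^{2n/(n+1)}\,\sigma_{\bOm}.
\end{equation}
It was introduced in order to give smooth strictly pseudoconvex domains a biholomorphically invariant Szeg\H o kernel; see also [BaLe].

Barrett [Bar] recovered $\sigma$ from the volumes of holomorphic floating bodies, and asked what survives for weakly pseudoconvex and for less regular domains. There the uses of $\sigma$ are themselves in doubt. The measure may vanish on open sets, and to infinite order elsewhere, so it is not clear that $\int|f|^2\,d\sigma$ controls a holomorphic function at a single interior point. Nor is it clear what \eqref{E:law} means for a map given only on $\Om$. We settle both matters by comparing $\sigma$ with a measure defined from the inside.

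Fix $z_0\in\Om$ and let $g$ be the pluricomplex Green function with pole $z_0$. With $d^c=i(\bar\partial-\partial)$, the probability measures
\[
\mu_t=(2\pi)^{-n}\big(dd^c\max(g,-t)\big)^n,\qquad t>0,
\]
live on the level sets $\{g=-t\}$. As $t\searrow0$ they converge weakly to the \emph{pluriharmonic measure} $\mu$ on $\bOm$ of Demailly [Dem2].

\begin{Thm}\label{T:main}
The measures $\mu$ and $\sigma$ have the same null sets. Moreover, there are $C,\theta>0$ such that
\begin{equation}\label{E:main}
\mu(E)\le C\Big(\int_E\kappa\,ds\Big)^{\theta}
\end{equation}
for all Borel sets $E\subset\bOm$. In particular $d\mu/d\sigma\in L^p(\sigma)$ for some $p>1$.
\end{Thm}

Demailly showed that $\mu$ is carried by the strictly pseudoconvex points when $\Om$ has a plurisubharmonic defining function of class $C^2$. That hypothesis fails, for example, on the worm domains [DiFo2]. Theorem \ref{T:main} removes it.

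Let $\sH(\Om)$ be the algebra of holomorphic functions $f$ on $\Om$ such that $\sup_t\int|f|^p\,d\mu_t<\infty$ for some $p>0$. This is the union of the Hardy spaces of Poletsky and Stessin [PoSt]. It contains the bounded holomorphic functions, does not depend on $z_0$, and is preserved by biholomorphic maps. We write $f^\flat$ for the limit of $f$ along the inner normal.

\begin{Thm}\label{T:szego}
For $f\in\sH(\Om)$ the limit $f^\flat$ exists $\sigma$-almost everywhere. With the norm of $L^2(\sigma)$,
\[
H^2_\sigma(\Om)=\{f\in\sH(\Om): f^\flat\in L^2(\sigma)\}
\]
is a Hilbert space, and for compact $K\subset\Om$
\begin{equation}\label{E:eval}
\sup_K|f|^2\le C_K\int_{\bOm}|f^\flat|^2\,d\sigma,\qquad f\in H^2_\sigma(\Om).
\end{equation}
Thus $H^2_\sigma(\Om)$ has a reproducing kernel $S_\Om$. Bounded holomorphic functions satisfy $\sup_\Om|f|=\|f^\flat\|_{L^\infty(\sigma)}$.
\end{Thm}

\begin{Thm}\label{T:law}
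Let $G:\Om\to\Om'$ be any biholomorphic map between bounded pseudoconvex domains with $C^{1,1}$ boundary, and let $J=\det G'$. Then $J,1/J\in\sH(\Om)$. The map $G^\flat$ is a bijection between sets of full Fefferman measure, and for Borel $\phi\ge0$
\begin{equation}\label{E:law2}
\int_{\bOm'}\phi\,d\sigma_{\bOm'}=\int_{\bOm}(\phi\circ G^\flat)\,|J^\flat|^{2n/(n+1)}\,d\sigma_{\bOm}.
\end{equation}
If $J^{n/(n+1)}$ has a holomorphic branch $j$, then $f\mapsto j\cdot(f\circ G)$ is a unitary map of $H^2_\sigma(\Om')$ onto $H^2_\sigma(\Om)$, and
\[
S_\Om(z,w)=j(z)\,S_{\Om'}(G(z),G(w))\,\bar{j(w)}.
\]
\end{Thm}

For smooth strictly pseudoconvex domains $S_\Om$ is Fefferman's kernel. The egg domains have recently been studied in [BhFa]. To our knowledge Theorem \ref{T:main} is new even for $C^\infty$ boundaries, and so is \eqref{E:eval}, even for functions smooth on $\bar\Om$. The last statement of Theorem \ref{T:szego} strengthens the classical fact that, for $C^2$ boundaries, the Shilov boundary lies in the closure of the strictly pseudoconvex points [Bas].

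Preliminaries occupy \S\ref{S:con}. The three theorems are proved in \S\S\ref{S:main}--\ref{S:float}, and \S\ref{S:com} contains an example and some questions.

It may help to locate the difficulty. In one variable $\sigma$ is arc length, $\mu$ is harmonic measure, and $|g|$ is comparable to the boundary distance $\delta$. In several variables one expects $\mu$ to be a multiple of $|\nabla g|^n\kappa\,s$. But the general upper bound for $|g|$ is only a small power of $\delta$ [DiFo1], so blow-up of $\nabla g$ might place mass where $\kappa=0$. Our main estimate, Proposition \ref{P:key}, shows that $|g|$ is comparable to $\delta$ at \emph{most} points, as measured by $\mu_t$.

\section{On the construction of the measures}\label{S:con}

Let $\delta$ be the signed distance to $\bOm$, positive in $\Om$. Put $\nu=\nabla\delta$, $q=|z|^2$ and $\omega=dd^cq$. For real two-forms, $\gamma\ge0$ will mean that $\gamma(X,iX)\ge0$ for all vectors $X$. This implies $\gamma\wedge(dd^cu)^{n-1}\ge0$ for smooth plurisubharmonic (psh) $u$.

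Choose $\delta_0<\delta(z_0)/2$ so small that $\nu$ is Lipschitz on $\{|\delta|<2\delta_0\}$ and $(p,\tau)\mapsto p+\tau\nu(p)$ gives bi-Lipschitz coordinates there. In these coordinates $d\vol=(1+O(\tau))\,ds\,d\tau$. Let $\Pi$ denote the projection to $\bOm$.

Call $p\in\bOm$ \emph{regular} if $\nu$ is differentiable at $p$. By Rademacher's theorem on $\bOm$, almost every $p$ is regular. If $H$ is the Hessian of $\delta$ at such a point, the Hessian at $p+\tau\nu(p)$ is $H(I+\tau H)^{-1}$. Let $\kappa(p)$ be the determinant of the hermitian form $-dd^c\delta(X,iX)$ on the complex tangent space. This gives $\sigma$ the normalization of [Bar], and almost everywhere
\begin{equation}\label{E:levi}
d\delta\wedge d^c\delta\wedge(-dd^c\delta)^{n-1}=\big((n-1)!\,\kappa\circ\Pi+O(\delta)\big)\,d\vol .
\end{equation}
Let $\Sigma$ be the set of regular points with $\kappa>0$. By Oka's lemma, $-\log\delta$ and all negative powers of $\delta$ are psh on $\Om$.

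\begin{Lem}\label{L:alpha}
On $\{0<\delta<2\delta_0\}$ there is a bounded one-form $\alpha$, whose distributional derivative $d\alpha$ is also bounded, such that for large $A$ the function $r=(1-e^{-A\delta})/A$ satisfies $dd^cr\le2\,dr\wedge\alpha$ almost everywhere.
\end{Lem}

\begin{proof}
Let $\alpha=\langle d\nu,i\nu\rangle$, using the real inner product. If $\nu$ has components $\xi_k+i\eta_k$, then $\alpha=\sum(\xi_k\,d\eta_k-\eta_k\,d\xi_k)$ and $d\alpha=2\sum d\xi_k\wedge d\eta_k$. Both are bounded.

In terms of the Hessian $H$ of $\delta$ we have $\alpha(X)=H(X,i\nu)$, and $H(\nu,\cdot)=0$ because $|\nu|=1$. Write $X=X_0+a\nu+b\,i\nu$ with $X_0$ complex tangential. Then $(d\delta\wedge\alpha)(X,iX)=a\,\alpha(iX)+b\,\alpha(X)$. Expanding $dd^c\delta(X,iX)=H(X,X)+H(iX,iX)$ gives
\[
dd^c\delta(X,iX)=dd^c\delta(X_0,iX_0)+2(d\delta\wedge\alpha)(X,iX)-H(i\nu,i\nu)(a^2+b^2).
\]
The first term on the right is $\le0$ by Oka's lemma. Since $dd^cr=e^{-A\delta}(dd^c\delta-A\,d\delta\wedge d^c\delta)$, it suffices to take $A\ge\|H\|_\infty$.
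\end{proof}

The form $\alpha$ is D'Angelo's form for the distance function. Its exterior derivative was exploited, for another purpose, by Boas and Straube [BoSt].

We use freely the comparison principle, the convergence theorem and the Chern--Levine--Nirenberg (CLN) inequalities for bounded psh functions [BeTa]. The domain $\Om$ is hyperconvex [KeRo]. Hence $g$ is continuous, tends to $0$ at $\bOm$, and satisfies $(dd^cg)^n=0$ off $z_0$ [Dem2]. By the Hopf lemma $g\le-c\delta$, so
\begin{equation}\label{E:hopf}
\delta\le Ct\quad\text{on the support of }\mu_t .
\end{equation}

Two more facts come from [Dem1], [Dem2]. The first is the coarea formula
\[
dg\wedge d^cg\wedge(dd^cg)^{n-1}=(2\pi)^n\int_0^\infty\mu_t\,dt\quad\text{off } z_0 .
\]
The second is the Lelong--Jensen formula: if $u$ is a continuous psh function equal to $g$ near $\{g\ge-t\}$ and less than $-t$ on $\{g<-t\}$, then for psh $V$
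\[
(2\pi)^n\int V\,d\mu_t=\int_{\{u<-t\}}V(dd^cu)^n+(-t-u)\,dd^cV\wedge(dd^cu)^{n-1}.
\]
Taking $u=g$, we see that $\int V\,d\mu_t$ increases as $t\searrow0$ and is at least $V(z_0)$. We denote its limit by $\|V\|$.

Let $V\ge0$ and $w<0$ be continuous psh functions. Apply the formula to $u=\max(g,w-2t)$, keep only the integral over the open set $\{w-2t>g\}$, and let $t\searrow0$. This gives
\begin{equation}\label{E:LJ}
\int_{\{w>g\}}V(dd^cw)^n+|w|\,dd^cV\wedge(dd^cw)^{n-1}\le(2\pi)^n\|V\|,
\end{equation}
a form of the comparison theorem of [PoSt]. Taking for $w$ a small multiple of $q-\sup_\Om q$ and using the sub-mean value property, we get
\begin{equation}\label{E:cpt}
\sup_KV\le C_K\|V\|\quad\text{for compact }K\subset\Om .
\end{equation}
Green functions with different poles are comparable near $\bOm$, by maximality. Taking for $w$ a small multiple of a truncated Green function therefore shows that finiteness of $\|V\|$ does not depend on $z_0$.

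\section{Proof of main theorem}\label{S:main}

\begin{Prop}\label{P:key}
There are $\eps\in(0,1)$ and $C$ such that $\int(t/\delta)^\eps\,d\mu_t\le C$ for all small $t$. Consequently
\begin{equation}\label{E:tight}
\mu_t\{\delta<t/M\}\le CM^{-\eps}\qquad\text{for all }M>0.
\end{equation}
\end{Prop}

\begin{proof}
We begin with a pointwise inequality on $\{0<\delta<2\delta_0\}$. Let $r,\alpha$ be as in Lemma \ref{L:alpha}. For a smooth function $h>0$ set
\[
W=h^{1+\eps}r^{-\eps}e^{-\eps Bq},\qquad \Theta=d^cW+2\eps W(\alpha+B\,d^cq).
\]
As in [DiFo1], we take $B$ large and then $\eps$ small. We claim that this can be done, independently of $h$, so that almost everywhere
\begin{equation}\label{E:point}
d\Theta\ge(1+\eps)\frac Wh\,dd^ch+\frac\eps2\,W\,d\log\frac hr\wedge d^c\log\frac hr .
\end{equation}

Fix a unit vector $X$ and evaluate all two-forms on $(X,iX)$. For a function $\phi$ write $\dot\phi=(d\phi(X),d\phi(iX))\in\mathbb R^2$, and let $a=(\alpha(iX),-\alpha(X))$. Then
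\[
d\phi\wedge d^c\psi=\dot\phi\cdot\dot\psi,\qquad d\phi\wedge\alpha=\dot\phi\cdot a,\qquad \omega=4 .
\]
Put $x=\dot h/h$, $y=\dot r/r$ and $\xi=\dot W/W=x+\eps(x-y)-\eps B\dot q$. By Lemma \ref{L:alpha},
\begin{align*}
\frac{d\Theta}W-(1+\eps)\frac{dd^ch}h
&\ge|\xi|^2-(1+\eps)|x|^2+\eps|y|^2-2\eps\,y\cdot a\\
&\qquad+2\eps\,\xi\cdot(a+B\dot q)+2\eps\,d\alpha+4\eps B\\
&=\eps(1+\eps)\big(|x-y|^2+2a\cdot(x-y)\big)\\
&\qquad+\eps\big(4B+2\,d\alpha-2\eps B\,a\cdot\dot q-\eps B^2|\dot q|^2\big).
\end{align*}
Here $|x-y|^2+2a\cdot(x-y)\ge\frac12|x-y|^2-2|a|^2$, while $a$, $\dot q$ and $d\alpha$ are bounded. The claim follows.

Next we integrate. Fix a smooth function $0\le\chi\le1$ equal to $1$ on $\{\delta\le\delta_0/2\}$ and to $0$ on $\{\delta\ge\delta_0\}$. Let $t$ be so small that $\{g\ge-4t\}\subset\{\delta<\delta_0/2\}$. Let $u=u_k\ge g$ be smooth psh functions converging uniformly to $g$ near $\{g\le-t,\ \delta\le\delta_0\}$. After adding small constants we may assume that $-t$ and $-2t$ are regular values. Put $T=(dd^cu)^{n-1}$, and define $W_m,\Theta_m$ using
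\[
h_m=\max(-u-mt,0),\qquad m=1,2 .
\]
The form $\chi\Theta_m$ has compact support in $\Om$. Since $\Theta_m=O(h_m^\eps)$ along the smooth boundary of $\{h_m>0\}$, Stokes' theorem applies without a boundary term. With \eqref{E:point} it gives
\begin{multline*}
\frac\eps2\int\chi W_m\,d\log\frac{h_m}r\wedge d^c\log\frac{h_m}r\wedge T\\
\le-\int d\chi\wedge\Theta_m\wedge T+(1+\eps)\int\chi\frac{W_m}{h_m}(dd^cu)^n .
\end{multline*}
For fixed $t$ the last integral tends to $0$ as $k\to\infty$, because $(dd^cg)^n=0$ off the pole. The other integral on the right is at most $C\int(\omega+du\wedge d^cu)\wedge T$, taken over the fixed compact set $\{\delta_0/2\le\delta\le\delta_0\}$. By the CLN inequalities it is bounded independently of $k$ and $t$.

On $\{3t<-u<4t\}$ we have $W_m\ge c\,t^{1+\eps}\delta^{-\eps}$ and
\[
d\log\frac{h_1}r-d\log\frac{h_2}r=\frac{t}{h_1h_2}\,du,\qquad \frac t{h_1h_2}\ge\frac1{6t}.
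\]
Combine the estimates for $m=1$ and $m=2$ by the triangle inequality and let $k\to\infty$. We obtain
\[
t^{\eps-1}\int_{\{3t<-g<4t\}}\delta^{-\eps}\,dg\wedge d^cg\wedge(dd^cg)^{n-1}\le C .
\]
By the coarea formula, the average of $\int(t/\delta)^\eps\,d\mu_\tau$ over $3t<\tau<4t$ is bounded. Since $\delta^{-\eps}$ is psh, this integral is smallest at $\tau=4t$.
\end{proof}

We now prove \eqref{E:main}. Write $\lambda=\kappa s$. Let $E\subset\bOm$ be compact and let $U\subset\C^n$ be a bounded neighborhood of $E$. Choose a smooth function $0\le\phi\le3$ which vanishes on a smaller open neighborhood $U_0$ and equals $3$ off $U$. Choose $A$ with $\pm dd^c\phi\le A\omega$. For $\tau=t/M$ the functions
\[
v=\tau/\delta-3+\phi+Aq,\qquad w=\max(g/t,-1)+Aq
\]
are psh, and
\[
U_0\cap\{\delta\ge\tau\}\subset\{v<w\}\subset U\cap\{\delta>\tau/3\}.
\]
The comparison principle gives
\begin{equation}\label{E:comp}
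\mu_t(U_0\cap\{\delta\ge\tau\})\le CM^n\tau^n\int_{U\cap\{\delta>\tau/3\}}\big(\tau\,dd^c\delta^{-1}+2A\omega\big)^n .
\end{equation}

The integral over $\{\delta\ge\delta_0\}$ stays bounded as $\tau\searrow0$. On the remaining part the form equals
\[
\tau\delta^{-2}\big(2\delta^{-1}d\delta\wedge d^c\delta-dd^c\delta+2Ax\,\omega\big),\qquad x=\delta^2/\tau\ge\delta/3 .
\]
By \eqref{E:levi}, its $n$-th power has density at most
\[
C\tau^n\delta^{-2n-1}\big(\kappa\circ\Pi+C_A(x+x^{n-1}+\delta x^n)\big).
\]
Multiply by $\tau^n$ and integrate in $\delta$ from $\tau/3$ to $\delta_0$. The terms containing $x$ contribute $O(\tau)$. The first term contributes at most $C\lambda(\bar U)+o(1)$, with $C$ independent of $U$. Together with \eqref{E:tight} and \eqref{E:comp} this gives
\[
\mu(E)\le\liminf_{t\searrow0}\mu_t(U_0)\le CM^n\lambda(\bar U)+CM^{-\eps}.
\]
Shrink $U$ to $E$ and optimize in $M$. This proves \eqref{E:main} with $\theta=\eps/(n+\eps)$, first for compact sets and then for Borel sets by regularity. As $\kappa$ is bounded, $\lambda\le C\sigma$. So $\mu\ll\sigma$, and \eqref{E:main} applied to the superlevel sets of $d\mu/d\sigma$ shows that this density is in $L^p(\sigma)$ for $p<1+\eps/n$.

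For the converse we need barriers. Given $c_0>0$, consider the pairs $(p,\ell)$ in which $p\in\bOm$ and $\ell$ is a holomorphic quadratic polynomial in $z-p$, with second-order coefficients bounded by $1/c_0$, such that
\[
\ell(p)=0,\qquad\nabla\Re\ell(p)=-\nu(p),\qquad \Re\ell\le-2c_0|z-p|^2\ \text{ on }\bar\Om\cap\{|z-p|<c_0\}.
\]
These pairs form a compact set. Call a compact set $E\subset\bOm$ \emph{uniform} if, for one value of $c_0$, every point of $E$ occurs in such a pair. At $p\in\Sigma$ the function $-\delta+A\delta^2$ has a second-order Taylor expansion, with positive definite complex Hessian for large $A$. Its Levi polynomial serves as $\ell$. Hence $\Sigma$ is contained in an increasing union of uniform sets.

For uniform $E$ define, on $\bar\Om$,
\[
b(z)=\max\Big(-\frac{c_0^3}2,\ \sup\big(\Re\ell(z)+c_0|z-p|^2\big)\Big),
\]
the supremum being over the pairs with $p\in E$ and $|z-p|<c_0$. Only pairs with $|z-p|\le c_0/\sqrt2$ can be active. So $b$ is continuous on $\bar\Om$, and psh and locally Lipschitz on $\Om$. It vanishes on $E$ and is negative elsewhere. Near $E$ it satisfies
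\begin{equation}\label{E:b}
dd^cb\ge c_0\,\omega,\qquad |\nabla b|\ge\tfrac12\ \text{ a.e.},\qquad -\delta-C\dist(\cdot,E)^2\le b\le-c\delta .
\end{equation}
Indeed, $b-c_0q$ is locally a supremum of pluriharmonic functions. Where $\nabla b$ exists it is the gradient of an active function, whose point $p$ is near $z$. The lower bound comes from the nearest $p\in E$, and the upper bound from the Hopf lemma.

\begin{Lem}\label{L:unif}
Let $E$ be uniform and $A>1$. There are $C,t_0>0$ such that for all continuous psh $V\ge0$ and all $t<t_0$,
\begin{gather}
\int_{\{t<\delta<At,\ \dist(\cdot,E)^2<At\}}V\,d\vol\le Ct\,\|V\|,\label{E:a}\\
\int_{\{\dist(\cdot,E)<A\delta,\ \delta<t_0\}}\delta\,\Delta V\le C\|V\|.\label{E:bb}
\end{gather}
\end{Lem}

\begin{proof}
For \eqref{E:a}, choose $c$ with $g\le-c\delta$ and let $w=ct\,(e^{b/ct}-1)$. On the region of integration $w>-ct>g$, and $b/t$ is bounded by \eqref{E:b}. Hence $dd^cw\ge c'(\omega+t^{-1}db\wedge d^cb)$ there, so that
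\[
(dd^cw)^n\ge c''\,dd^cw\wedge\omega^{n-1}\ge c'''\,t^{-1}\,d\vol .
\]
Now apply \eqref{E:LJ}. For \eqref{E:bb}, note that $-b$ is comparable to $\delta$ on the region of integration. So a small multiple $w$ of $b$ exceeds $g$ there, and we use the second term of \eqref{E:LJ}.
\end{proof}

Apply \eqref{E:a} with $A=2$ to $V=e^{Nb}$, which is continuous on $\bar\Om$ and equals $1$ on $E$. Letting $t\searrow0$ gives $s(E)\le C\int e^{Nb}\,d\mu$, with $C$ independent of $N$. Letting $N\to\infty$ gives $s(E)\le C\mu(E)$. Compact subsets of uniform sets are uniform, so every $\mu$-null subset of $\Sigma$ has zero area. Thus $\sigma\ll\mu$, and Theorem \ref{T:main} is proved. \qed

\section{The Szeg\H o kernel}\label{S:sz}

We first compare $\mu_t$ with volume. Let $M\ge1$, let $t$ be small, and put $\rho=\gamma t/M$, where $\gamma>0$ is a small constant depending only on $\Om$. For $x$ in the support of $\mu_t$ with $\delta(x)\ge t/M$, let
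\[
P(x)=\{y:\ |(y-x,\nu(x))|<\rho,\ |y-x|^2<\rho\},
\]
where $(\cdot,\cdot)$ is the hermitian product. This set is balanced about $x$ and has volume comparable to $\rho^{n+1}$. On it, $|\delta-\delta(x)|\le C\rho$. Write $F_t(x)$ for the average of a function $F$ over $P(x)$. Then $F(x)\le F_t(x)$ when $F$ is psh.

Since $\nu$ is Lipschitz, the set $\{x:y\in P(x)\}$ lies in
\[
Q(y)=\{x:\ |(x-y,\nu(y))|<C\rho,\ |x-y|^2<\rho\}.
\]
For small $\gamma$, the double of $Q(y)$ about $y$ lies in $\Om$. Because $|\max(g,-t)|\le t$, the CLN inequality, applied after a complex affine change of variables, gives $\mu_t(Q(y))\le Ct^n$. By Fubini's theorem and \eqref{E:hopf}, every Borel $F\ge0$ satisfies
\begin{equation}\label{E:carl}
\int_{\{\delta\ge t/M\}}F_t\,d\mu_t\le\frac{CM^{n+1}}t\int_{\{t/2M<\delta<Ct\}}F\,d\vol,
\end{equation}
with $C$ independent of $M$ and $t$.

\begin{Prop}\label{P:bv}
Let $f=(f_1,\dots,f_m)$ with $f_k\in\sH(\Om)$. Then $f^\flat$ exists $\sigma$-almost everywhere, and for bounded continuous $\phi$ on $\bar\Om\times\C^m$
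\[
\lim_{t\searrow0}\int\phi(z,f(z))\,d\mu_t=\int\phi(z,f^\flat(z))\,d\mu .
\]
\end{Prop}

\begin{proof}
Let $V=\log(1+|f|^2)$, so that $\|V\|<\infty$. Let $E$ be a uniform set of small diameter. A union of truncated cones with vertices in $E$ and a common axis forms a Lipschitz domain $R$ with $E\subset\mathrm bR$. We may arrange that $R$ lies in the region of \eqref{E:bb} and that the inner normals along $E$ enter the cones.

The classical Green function of $R$ is at most that of $\Om$, which is $O(\delta)$ away from its pole. By \eqref{E:bb}, the measure $\Delta V$ has a finite Green potential in $R$. So $V$ has a harmonic majorant there.

Now use the theorem of Hunt and Wheeden [HuWh], together with [Dah]: if a harmonic function on a Lipschitz domain is nontangentially bounded below at each point of a boundary set, then it has finite nontangential limits at almost every point of that set, with respect to area. Applied to the majorant, this shows that $f$ is nontangentially bounded almost everywhere on $E$. Applied next to the real and imaginary parts of $f$, it shows that $f^\flat$ exists almost everywhere on $E$, and hence on $\Sigma$.

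For the second statement fix $\eta>0$. By Theorem \ref{T:main} and Egorov's theorem there is a uniform set $E$ with $\mu(E)>1-\eta$ on which the normal limits are attained uniformly. Let $\tilde f$ be a continuous function on $\bar\Om$ equal to $f^\flat$ on $E$. By \eqref{E:tight}, fix $M$ so that $\mu_t\{\delta<t/M\}<\eta$. Let $U$ be an open neighborhood of $E$. For small $t$ we have $\mu_t(U)>1-\eta$.

Apply \eqref{E:carl} to the indicator function of $\{y:\Pi(y)\notin E,\ \dist(y,U)<\sqrt t\}$. The right side is at most $C_M\,s(\bar U\cap\bOm\setminus E)+o(1)$, which is less than $\eta/2$ if $U$ is small enough. So, outside a set of $\mu_t$-measure $3\eta$, at least half of $P(x)$ projects into $E$.

For these $x$ the set $P(x)$ lies in $\{\dist(\cdot,E)^2<Ct\}$. By \eqref{E:carl} and \eqref{E:a}, the integral of $V_t$ over these $x$ is bounded independently of $t$. After discarding a further set of measure $\eta$, we thus have $V_t(x)\le C_\eta$.

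Let $x$ be one of the remaining points. On half of $P(x)$ the function $|f-\tilde f(x)|$ is $o(1)$, uniformly as $t\searrow0$. The average of $\log^+|f-\tilde f(x)|$ over $P(x)$ is bounded. The sub-mean value inequality for $\log|f-\tilde f(x)|$ therefore gives $f(x)-\tilde f(x)=o(1)$. We have shown that
\[
\limsup_{t\searrow0}\mu_t\{|f-\tilde f|>\eta\}\le4\eta,\qquad \mu\{f^\flat\ne\tilde f\}<\eta .
\]
The asserted convergence holds with $\tilde f$ in place of $f$, and $\eta$ is arbitrary. So it holds for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:szego}]
We claim that for $f\in\sH(\Om)$ and every $a>0$
\begin{equation}\label{E:smir}
\big\|\,|f|^a\big\|=\int|f^\flat|^a\,d\mu,
\end{equation}
where both sides may be infinite. Choose $p<a$ with $\big\|\,|f|^{2p}\big\|<\infty$. If $\Phi\ge0$ is convex, increasing and of linear growth, then $\Phi(|f|^p)$ is psh and uniformly integrable with respect to the $\mu_t$. By Proposition \ref{P:bv},
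\[
\sup_t\int\Phi(|f|^p)\,d\mu_t=\int\Phi(|f^\flat|^p)\,d\mu .
\]
Letting $\Phi(x)$ increase to $x^{a/p}$ proves \eqref{E:smir}.

By Theorem \ref{T:main} we can fix $a\in(0,1)$ with $d\mu/d\sigma\in L^{2/(2-a)}(\sigma)$. H\"older's inequality and \eqref{E:smir} give
\[
\big\|\,|f|^a\big\|\le C\,\|f^\flat\|_{L^2(\sigma)}^a .
\]
With \eqref{E:cpt} this proves \eqref{E:eval}. It also shows that a Cauchy sequence $f_k$ in $H^2_\sigma(\Om)$ has a locally uniform limit $f$ with $\big\|\,|f-f_k|^a\big\|\to0$. Hence $f\in\sH(\Om)$, and $f_k^\flat\to f^\flat$ in $\mu$-measure by \eqref{E:smir}. Since $\sigma\ll\mu$, the function $f^\flat$ is the limit of $f_k^\flat$ in $L^2(\sigma)$. This proves completeness.

Finally, \eqref{E:smir} and $\mu\ll\sigma$ give $|f(z_0)|\le\int|f^\flat|\,d\mu\le\|f^\flat\|_{L^\infty(\sigma)}$, and the pole $z_0$ is arbitrary.
\end{proof}

\section{Floating bodies and the transformation law}\label{S:float}

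To pass from null sets to the exact law we follow the idea of [Bar] and recover $\sigma$ from the volumes of thin collars. Gupta [Gup] did this with level sets of the Bergman kernel. For us the Eisenman volume is more convenient. With $\mathbb B$ the unit ball, put
\[
D_\Om(z)=\sup\Big\{\big(\tfrac14|\det F'(0)|^2\big)^{1/(n+1)}:\ F:\mathbb B\to\Om\text{ holomorphic},\ F(0)=z\Big\}.
\]
This lower semicontinuous function increases with the domain. Under a biholomorphic map it satisfies
\begin{equation}\label{E:D}
D_{\Om'}\circ G=|\det G'|^{2/(n+1)}D_\Om .
\end{equation}
The set $\{D_\Om\ge t\}$ plays the part of the floating body.

\begin{Lem}\label{L:float}
At every regular point $p$, the quotient $\delta/D_\Om$ tends to $\kappa(p)^{1/(n+1)}$ along the normal. For $\phi\in C(\bar\Om)$,
\begin{equation}\label{E:float}
\lim_{t\searrow0}\frac1t\int_{\{D_\Om<t\}}\phi\,d\vol=\int_{\bOm}\phi\,d\sigma .
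\end{equation}
\end{Lem}

\begin{proof}
This is the usual osculation argument (compare [Gra]). We have $D_{\mathbb B}^{n+1}=\frac14(1-|z|^2)^{n+1}$. By \eqref{E:D}, on the Siegel domain $\{\Re z_n>Q(z')\}$ of a positive definite hermitian form $Q$ we have
\[
D^{n+1}=(\Re z_n-Q(z'))^{n+1}/\det(4Q).
\]

Make a unitary change of coordinates centered at $p$, followed by a quadratic change tangent to the identity. Then $\Om$ is given near $p$ by
\[
\Re z_n>Q(z')+o(|z'|^2)+O(|z_n||z|),\qquad Q\ge0,\quad\det(4Q)=\kappa(p).
\]
Given $\gamma>0$, for large $A$ the domain lies, near $p$, between the two domains
\[
\Om_\pm=\{\Re z_n>Q(z')\pm\gamma|z'|^2\pm A|z_n|^2\}.
\]
The maps $z\mapsto z/(1\mp Az_n)$ are tangent to the identity and carry these to the Siegel domains of $Q\pm\gamma|z'|^2$. For large $A$ the ellipsoid $\Om_+$ lies entirely in $\Om$. Letting $\gamma\to0$, we get $\limsup(\delta/D_\Om)^{n+1}\le\kappa(p)$.

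If $\kappa(p)>0$, comparison with $\Om_-$ gives the reverse inequality, provided that $D_{\Om\cap U}/D_\Om\to1$ at $p$ for every neighborhood $U$. To see this, let $F_k:\mathbb B\to\Om$ satisfy $F_k(0)\to p$, and let $b$ be the barrier for $E=\{p\}$. For any limit map $F$, the psh function $b\circ F$ attains its maximum at $0$, so $F\equiv p$. Thus $F_k(\theta\mathbb B)\subset U$ for each $\theta<1$ and large $k$, which is what was needed.

Interior tangent balls of fixed radius give $D_\Om\ge c\delta$. So \eqref{E:float} follows by dominated convergence in normal coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:law}]
Use the pole $G(z_0)$ on $\Om'$, and mark objects belonging to $\Om'$ with a prime. Then $g=g'\circ G$, and $G$ carries $\mu_t$ to $\mu_t'$.

We first show that $J\in\sH(\Om)$. The function $V=|J|^2(t-g)^{-2}$ is psh because its logarithm is. By the Hopf lemma on $\Om'$,
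\[
\int_\Om V\,d\vol=\int_{\Om'}(t-g')^{-2}\,d\vol\le\int_{\Om'}(t+c\delta')^{-2}\,d\vol\le C/t .
\]
On the support of $\mu_t$ we have $|J|^2=4t^2V$. So \eqref{E:carl} gives $\int_{\{\delta\ge t/M\}}|J|^2\,d\mu_t\le CM^{n+1}$. With \eqref{E:tight},
\[
\mu_t\{|J|>R\}\le CM^{n+1}R^{-2}+CM^{-\eps}.
\]
The choice $M=R^{1/(n+1)}$ shows that $\big\|\,|J|^p\big\|<\infty$ for $p<\eps/(n+1)$.

Let $\tilde G=G^{-1}$ and $\tilde J=\det\tilde G'$. By symmetry $\tilde J\in\sH(\Om')$, and so $1/J=\tilde J\circ G\in\sH(\Om)$. In particular $J^\flat$ and $\tilde J^\flat$ are finite and nonzero almost everywhere.

Let $f\in\sH(\Om')$. The image of $\mu_t$ under $z\mapsto(z,G,J,f\circ G)$ equals the image of $\mu_t'$ under $w\mapsto(\tilde G,w,1/\tilde J,f)$. By Proposition \ref{P:bv} the same holds for $\mu$ and $\mu'$, with the boundary functions. Hence $G^\flat$ carries $\mu$ to $\mu'$, and almost everywhere
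\begin{equation}\label{E:inv}
\tilde G^\flat\circ G^\flat=\mathrm{id},\quad G^\flat\circ\tilde G^\flat=\mathrm{id},\quad
J^\flat\cdot(\tilde J^\flat\circ G^\flat)=1,\quad (f\circ G)^\flat=f^\flat\circ G^\flat .
\end{equation}
By Theorem \ref{T:main}, these identities also hold almost everywhere for Fefferman's measure.

Now let $\phi\ge0$ be continuous on $\bar{\Om'}$. By \eqref{E:D},
\[
\frac1t\int_{\{D_{\Om'}<t\}}\phi\,d\vol=\frac1t\int_{\{|J|^{2/(n+1)}D_\Om<t\}}(\phi\circ G)\,|J|^2\,d\vol .
\]
The left side tends to $\int\phi\,d\sigma'$. On the right, keep only the points $p+t\tau\nu(p)$ with $p\in\Sigma$. By Lemma \ref{L:float}, for almost every such $p$ the point lies in the region of integration for all small $t$ whenever
\[
0<\tau<\kappa(p)^{1/(n+1)}|J^\flat(p)|^{-2/(n+1)} .
\]
Fatou's lemma therefore gives
\[
\int\phi\,d\sigma'\ge\int(\phi\circ G^\flat)\,|J^\flat|^{2n/(n+1)}\,d\sigma .
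\]
This inequality between measures extends to all Borel $\phi\ge0$. Apply the corresponding inequality for $\tilde G$ to the function $(\phi\circ G^\flat)|J^\flat|^{2n/(n+1)}$. By \eqref{E:inv} the result is the reverse inequality, which proves \eqref{E:law2}.

Finally, $j$ and $1/j$ belong to the algebra $\sH(\Om)$. By \eqref{E:law2} and \eqref{E:inv}, the map $f\mapsto j\cdot(f\circ G)$ is an isometry of $H^2_\sigma(\Om')$ onto $H^2_\sigma(\Om)$. The formula for the kernels follows.
\end{proof}

\section{Comments}\label{S:com}

\begin{enumerate}
\item The class $C^{1,1}$ is sharp on the H\"older scale. Take a complete Reinhardt domain in $\C^2$ whose logarithmic image is bounded by a horizontal ray, a vertical ray and a convex arc joining them. Let the tangent angle of the arc, as a function of arc length, be a monotone singular function that is H\"older continuous of every order less than one. The domain is pseudoconvex, with $C^{1,\alpha}$ boundary for every $\alpha<1$. Its Levi form exists and vanishes almost everywhere. So $\sigma=0$, and Theorems \ref{T:main} and \ref{T:szego} fail.

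\medskip
\item Formula \eqref{E:float} is a floating body description of $\sigma$ of the kind requested in [Bar, \S4], with the auxiliary family $P_M(\Om)$ replaced by an invariant construction. We make no claim about the limit formed with $P_M(\Om)$ itself, or about boundaries that are only Lipschitz.

\medskip
\item Theorem \ref{T:main} is modeled on Dahlberg's theorem [Dah], in which the density of harmonic measure is always square integrable. Our exponent depends on the domain. Is its best value determined by the Diederich--Forn{\ae}ss index?

\medskip
\item By \eqref{E:eval}, every closed subspace of $H^2_\sigma(\Om)$ has a reproducing kernel. This applies in particular to the closure of the bounded holomorphic functions. We do not know whether that closure is always the whole space.
\end{enumerate}

\end{document}
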